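# A short proof that there are exactly nine 3-resonant fullerenes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye, Qi and Zhang proved that exactly nine fullerene graphs are 3-resonant, and that these nine are $k$-resonant for every $k$. We give a short, self-contained proof. Perfect matchings are encoded as 2-colourings of the dual triangulation, which yields three local rules. Starting at a pentagon with the most pentagonal neighbours, we then determine the whole graph in a few steps. No computer and no catalogue of fullerenes or fragments is used.

## 1. Introduction

A *fullerene* is a 3-connected cubic plane graph whose faces are pentagons and hexagons. By Euler's formula it has twelve pentagons. A set of pairwise disjoint hexagons is *resonant* if some perfect matching alternates on all of them. A fullerene is *$k$-resonant* if every set of at most $k$ pairwise disjoint hexagons is resonant.

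**Theorem** (Ye, Qi and Zhang [1]). *For a fullerene $F$ the following are equivalent.*

1. *$F$ is 3-resonant.*
2. *$F$ is one of $F_{20}$, $F_{24}$, $F_{28}$, $F_{32}$, $F_{36}^1$, $F_{36}^2$, $F_{40}$, $F_{48}$, $C_{60}$.*
3. *$F$ is $k$-resonant for every $k$.*

The names are those of [1], and the subscript is the number of vertices. Each graph is described completely in Section 3. In the following table, $\Delta$ is the largest number of pentagons adjacent to one pentagon.

| $\Delta$ | fullerene | adjacency graph of its hexagons |
|---|---|---|
| 0 | $C_{60}$ | the dodecahedron |
| 2 | $F_{40}$ | two 5-cycles |
| 2 | $F_{48}$ | two wheels with six spokes |
| 3 | $F_{32}$ | two triangles |
| 3 | $F_{36}^1$ | an 8-cycle |
| 3 | $F_{36}^2$ | two copies of $K_4$ minus an edge |
| 4 | $F_{24}$ | two isolated vertices |
| 4 | $F_{28}$ | two disjoint edges |
| 5 | $F_{20}$ | empty |

**Previous work.** The only earlier proof I know is the original one. It bounds the order by 60 and classifies the maximal pentagonal fragments. It then treats rings of pentagons of each length from 5 to 12, with subcases for their interiors. It relies on two lemmas of Ye and Zhang on fragments, a theorem of Kutnar and Marušič on rings of five faces, cyclic 5-edge-connectivity, and the uniqueness of the smallest fullerene with isolated pentagons. The later papers [2, 3] concern 2-resonance.

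**What is new.** The contribution is a simpler proof of the full theorem. A division according to the single number $\Delta$ replaces the analysis of fragments and rings, and no bound on the order is needed. A parity rule for angles replaces the counting of vertices in odd components. The only general fact about fullerenes that we need, Lemma 1, is proved here.

**What is borrowed.** Lemma 1 is the dual form of cyclic 5-edge-connectivity [4, 5]. The correspondence between matchings and 2-colourings is well known from the Ising model [6, 7], and Kardoš [8] uses it to switch resonant hexagons. Several local ideas come from [1]:

- Rule (R2) below is their forbidden subgraph. Rule (R3) and instances of (R1) occur within their case analysis.
- The six pentagons in the case $\Delta=3$ form their "turtle", and the obstruction in the case $\Delta=5$ is theirs.
- Section 4 follows their method of exhibiting matchings and switching them on hexagons.

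## 2. Three rules

We work in the dual $T$ of $F$, which is a simple triangulation of the sphere. Its vertices of degree 5 and 6 are called *pentagons* and *hexagons*, and its faces are called *triangles*. Two vertices are *apart* if they are distinct and nonadjacent. This means that the corresponding faces of $F$ are disjoint.

The *link* $L(v)$ is the cyclic list of the neighbours of $v$, read in either direction. A walk $uvu'$ has *angle* $r$ at $v$ if $r$ steps along $L(v)$, in one of the two directions, lead from $u$ to $u'$. At a hexagon, the parity of the angle does not depend on the direction.

**Lemma 1.** *Every cycle of length at most 4 in $T$ has a side that contains no vertex.*

*Proof.* One side contains at most six pentagons. So if the lemma fails, some cycle $C$ of length $k\le4$ bounds a disc $D$ with $m\ge1$ interior vertices, of which $p\le6$ are pentagons. Choose such a disc with the fewest triangles.

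Measure the angles of $C$ inside $D$. An angle 1 would make $D$ a single triangle or give a chord, and a chord would give a smaller such disc. At a vertex with angle 2 we could reroute $C$ through its unique interior neighbour $v$. The smaller disc would still have an interior vertex, because $\deg v>k$. So every angle is at least 3. By Euler's formula $D$ has $2m+k-2$ triangles, so the angles of $C$ sum to
$$3(2m+k-2)-(6m-p)=3k+p-6\le 3k .$$
Hence they all equal 3.

The third vertices of the triangles of $D$ on the edges of $C$ therefore form a closed walk $C'$ of length $k$, with all angles 3 on the side facing $C$. It never backtracks, so it is a cycle. Each of its vertices has degree at least 5 and so sends an edge into the disc inside $C'$. By minimality that disc has no interior vertex. It thus contains at most one edge, which cannot meet all $k\ge 3$ vertices of $C'$. ∎

So every 3-cycle bounds a triangle and every 4-cycle has a chord. We use this in the following form.

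**(A)** If $uvu'$ has angle 2 or 3 at $v$, then $u$ and $u'$ are apart.

**(B)** A closed walk of length 4 cannot have two consecutive angles in $\{2,3\}$. If its angles are $3,4,3,4$, then the two vertices with angle 3 are adjacent.

For the last statement, these two vertices are distinct because all degrees exceed 4, and the other two are apart by (A).

Call a colouring of the vertices of $T$ with $0$ and $1$ *good* if no triangle is monochromatic. A hexagon *alternates* if the colours alternate along its link.

**Lemma 2.** *A set of pairwise apart hexagons is resonant if and only if they all alternate in some good colouring.*

*Proof.* A perfect matching of $F$ is dual to a set $M$ containing exactly one edge of each triangle. The monochromatic edges of a good colouring form such a set. Conversely, given $M$, all faces of $T-M$ have length 4, so $T-M$ has a proper 2-colouring. This colouring is good, and its monochromatic edges are those of $M$. Finally, the edges at a hexagon are alternately in and out of $M$ exactly when the colours alternate along its link. ∎

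The *apexes* of a triangle $abc$ are the third vertices $\bar a,\bar b,\bar c$ of the other triangles on $bc,ca,ab$. If $a$ is a pentagon, then $L(a)=(b,c,\bar b,a^*,\bar c)$ for some vertex $a^*$. If $a,b,c$ are all pentagons, we call $a^*,b^*,c^*$ the *far vertices* of the triangle.

**Lemma 3.** *Let $F$ be 3-resonant.*

**(R1)** *If $h_1u_1h_2u_2h_3u_3$ is a closed walk and the $h_i$ are pairwise apart hexagons, then the angles at $h_1,h_2,h_3$ have even sum.*

**(R2)** *Every triangle has a pentagon among its apexes.*

**(R3)** *Every triangle of pentagons has a pentagon among its far vertices.*

*Proof.* (R1) Take a good colouring in which the $h_i$ alternate. Going round $u_1,u_2,u_3$, the colour changes exactly when the angle at the intervening hexagon is odd. The number of changes is even.

(R2) The closed walk $\bar a\,b\,\bar c\,a\,\bar b\,c$ has angle 3 at $a,b,c$, so the apexes are pairwise apart. It has angle 1 at each apex. Apply (R1).

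(R3) The vertices $a^*,a,b,b^*$ are consecutive around $\bar c$. By (A) and symmetry, the far vertices are pairwise apart. Suppose they are hexagons, and take a good colouring in which they alternate. Since $\bar b,a,\bar c$ are consecutive around $a^*$, both $\bar b$ and $\bar c$ have the colour opposite to $a$. By symmetry all three apexes have one colour and $a,b,c$ have the other, a contradiction. ∎

## 3. The classification: (1) implies (2)

Let $F$ be 3-resonant. In each case we name vertices by reading off links. We never assume that different names denote different vertices. We stop when every named vertex has a complete link of named vertices. These lists define a triangulated sphere whose natural map to $T$ is bijective on every link. This map is a covering of the sphere, hence an isomorphism.

### Case $\Delta=0$

Let $phh'$ be a triangle with $p$ a pentagon. Two of its apexes lie in $L(p)$ and are hexagons, so by (R2) the apex across $hh'$ is a pentagon. Thus all three neighbouring triangles contain a pentagon. By connectivity, every triangle contains exactly one pentagon.

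Deleting the pentagons from $T$ therefore leaves a cubic plane graph whose faces are 5-cycles, that is, the dodecahedron. So $T$ is the dodecahedron with a vertex inserted in each face, and $F=C_{60}$.

### Case $\Delta\in\{1,2\}$

There is no triangle of pentagons, since by (R2) it would force $\Delta\ge3$. Let $p,q$ be adjacent pentagons, with
$$L(p)=(q,x,a,b,y),\qquad L(q)=(p,x,c,d,y).$$
Then $x,y$ are hexagons, and each of $\{a,b\}$, $\{c,d\}$ contains a hexagon. By (R2) for $pqx$ and $pqy$, each of $\{a,c\}$, $\{b,d\}$ contains a pentagon. So the pentagons among $a,b,c,d$ are exactly $a,d$ or exactly $b,c$.

Repeating this in both directions gives pentagons $v_i$ and hexagons $h_i$, for $i\in\mathbb Z$, with
$$L(v_i)=(v_{i-1},h_i,v_{i+1},h_{i+1},h_{i-1}),\qquad L(h_i)=(h_{i-2},v_{i-1},v_i,v_{i+1},h_{i+2},z_i).$$
The two triangles on $h_ih_{i+2}$ show that $z_i=z_{i+2}$. So the even-indexed $h_i$ run round $N=z_0$, and the odd-indexed ones run round $S=z_1$.

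Let $m=\deg N$. The even-indexed $h_i$ determine the other named vertices, so both sequences have period $2m$. Hence $\deg S$ divides $m$, and so equals $m$. With indices modulo $2m$ all links are complete. This is $F_{40}$ for $m=5$ and $F_{48}$ for $m=6$.

### Case $\Delta=3$

Among three neighbours of a pentagon, two are consecutive. So there is a triangle of pentagons, and by (R2) there are two such triangles $aa'b$ and $aa'b'$. In this case every formula also holds with primed and unprimed names exchanged. Write
$$L(a)=(a',b,x,y,b'),\qquad L(b)=(a,a',y',c,x).$$
Since $\Delta=3$, the vertices $x,y,x',y'$ are hexagons. The far vertices of $aa'b$ are $y,x',c$. By (R3), $c$ is a pentagon, and likewise $c'$. With indices modulo 6 and $w_i'=w_{i+3}$, we can write
$$L(c)=(x,b,y',w_2,w_1),\quad L(x)=(y,a,b,c,w_1,w_0),\quad L(y)=(x,a,b',c',w_5,w_0).$$
These lists also have a reflection $\rho$. It fixes $a,a'$ and exchanges
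$$b\leftrightarrow b',\quad c\leftrightarrow c',\quad x\leftrightarrow y,\quad x'\leftrightarrow y',\quad w_i\leftrightarrow w_{-i}.$$

The links of $w_0,w_1,w_2$ contain, respectively, the segments
$$(w_5,y,x,w_1),\qquad (w_0,x,c,w_2),\qquad (w_1,c,y',w_3).$$
So the closed walk $W=w_0w_1\dots w_5$ has all angles 3. By (A) and (R1),

$(\ast)$ each of $\{w_0,w_2,w_4\}$ and $\{w_1,w_3,w_5\}$ contains a pentagon.

In particular, the number $t$ of hexagons on $W$ is at most 4.

Each edge of $W$ lies in one triangle listed so far. Call the third vertex of its other triangle its *outer vertex*. Two consecutive edges have the same outer vertex if they meet at a pentagon, and adjacent outer vertices if they meet at a hexagon.

If $t\ge1$, the hexagons cut $W$ into $t$ arcs of total length 6, each with a single outer vertex. These outer vertices form a closed walk $Z$ of length $t$. An arc of length $\ell$ gives $Z$ the angle $\ell+2$ at its outer vertex.

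- **$t=0$.** The walk $W$ runs round a single outer vertex, which must be a hexagon. This vertex, $x$ and $y'$ are the apexes of $cw_1w_2$, contrary to (R2).

- **$t=1$.** Then $Z$ is a loop, which is impossible.

- **$t=2$.** Both angles of $Z$ are full turns, so both arcs have length at least 3, hence exactly 3. The hexagons are $w_j,w_{j+3}$ for some $j$, and by $\rho$ we may take $j\in\{0,1\}$. If $j=1$, the outer triangle on $w_2w_3$ has apexes $w_1,w_4,y'$, contrary to (R2). So $j=0$, and the outer vertices $d,d'$ satisfy
$$L(d)=(d',w_0,w_1,w_2,w_3).$$
This is $F_{32}$.

- **$t=3$.** The vertices of $Z$ are pairwise adjacent, so by (A) no arc has length 1. All arcs then have length 2, contrary to $(\ast)$.

- **$t=4$.** By (B), no two consecutive arcs have length 1. So the lengths are $1,2,1,2$, and the pentagons on $W$ are $w_j,w_{j+3}$ for some $j$. Again we may take $j\in\{0,1\}$. By (B), the outer vertices $e,e'$ of the short arcs are adjacent. With $d,d'$ the other two outer vertices,
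$$L(d)=(e',w_{j-1},w_j,w_{j+1},e),\qquad L(e)=(d,w_{j+1},w_{j+2},d',e').$$
This is $F_{36}^1$ for $j=0$ and $F_{36}^2$ for $j=1$.

### Case $\Delta=4$

Take a pentagon $v_3$ with consecutive pentagonal neighbours $v_1,v_2,v_4,v_5$. Extend these to a strip $(v_i)_{i\in\mathbb Z}$ by letting $v_{i-1}$ and $v_{i+2}$ be the third vertices of the two triangles on $v_iv_{i+1}$. Then
$$v_{i-2},\ v_{i-1},\ v_{i+1},\ v_{i+2}\quad\text{are consecutive around } v_i .$$
If $v_i$ and $v_{i+2}$ are both pentagons, they have the same fifth neighbour. Let $N$ be the fifth neighbour of $v_1,v_3,v_5$, and $S$ that of $v_2,v_4$. Since $\Delta=4$, the vertex $N$ is a hexagon.

Suppose all $v_i$ are pentagons. Then the odd-indexed ones run round $N$ and the even-indexed ones run round $S$. The former determine the latter, so the strip has period 12 and $S$ is also a hexagon. This is $F_{24}$.

Otherwise, by shifting and possibly reversing the strip, we may choose the five pentagons $v_1,\dots,v_5$ so that $v_0$ is a hexagon. The far vertices of $v_2v_3v_4$ are $v_0,N,v_6$, so $v_6$ is a pentagon by (R3). Now $v_4$ has four pentagonal neighbours, so $S$ is a hexagon. Write
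$$L(N)=(v_{-1},v_1,v_3,v_5,v_7,g),\qquad L(S)=(v_8,v_6,v_4,v_2,v_0,f).$$
The closed walk $v_0\,v_1\,N\,v_7\,v_8\,S$ has angles $2,2,3,3,2,2$, in this order. So $v_0,N,v_8$ are pairwise apart and their angles sum to 7. By (R1), $v_8$ is a pentagon. Thus
$$L(v_0)=(v_{-2},v_{-1},v_1,v_2,S,f),\qquad L(v_8)=(v_9,v_7,v_6,S,f).$$

If $v_7$ were a pentagon, then $g=v_9$ would be adjacent to $f$. The closed walk $v_{-1}v_0fg$ would have angle 3 at $v_{-1}$ and angle 2 at $v_0$, contrary to (B). So $v_7$ is a hexagon. The situation is now symmetric under $v_i\leftrightarrow v_{7-i}$, $N\leftrightarrow S$, $f\leftrightarrow g$, and therefore
$$L(v_7)=(v_9,v_8,v_6,v_5,N,g),\qquad L(v_{-1})=(v_{-2},v_0,v_1,N,g).$$
The closed walk $v_{-2}\,f\,v_9\,g$ has angles $3,4,3,4$. By (B), $v_{-2}$ and $v_9$ are adjacent, and the triangles $fv_{-2}v_9$ and $gv_{-2}v_9$ complete all links. This is $F_{28}$.

### Case $\Delta=5$

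Let the pentagon $o$ have pentagonal neighbours $a_i$, with indices modulo 5, and write
$$L(a_i)=(o,a_{i-1},w_i,w_{i+1},a_{i+1}).$$
Then $w_{i-1},a_{i-1},a_i,w_{i+1}$ are consecutive around $w_i$.

Suppose $w_1$ and $w_3$ are hexagons. They are apart by (A), so they alternate in some good colouring, in which we may assume that $w_2$ has colour 0. Then $a_1,a_2,w_0,w_4$ have colour 1 and $a_0$ has colour 0. The triangles $oa_1a_2$ and $a_4w_4w_0$ force colour 0 on $o$ and $a_4$. So $oa_4a_0$ is monochromatic, a contradiction.

By symmetry, any two hexagons among the $w_i$ are consecutive. We may therefore assume that $w_1,w_2,w_3$ are pentagons. They have a common fifth neighbour $z$, around which $w_0,\dots,w_4$ are consecutive. Since $w_4$ is adjacent to $w_0$, (A) gives $L(z)=(w_0,\dots,w_4)$. So $T$ is the icosahedron, and $F=F_{20}$.

## 4. The converse: (2) implies (3)

Let $\mathcal H$ be a set of pairwise apart hexagons in one of the nine triangulations. By Lemma 2, we need a good colouring in which every member of $\mathcal H$ alternates.

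A triangle containing an alternating hexagon is never monochromatic, whatever the colour of that hexagon. So we may *flip* an alternating hexagon, that is, change its colour. The colouring stays good, and only the links of its neighbours are affected.

**$F_{20}$.** Give $o$ and the $w_i$ colour 0, and all other vertices colour 1. This is good, and there are no hexagons.

**$F_{24}$.** Colour $L(N)$ and $L(S)$ alternately, and $N,S$ arbitrarily. Every triangle has an edge on one of these two links, so this is good.

**$C_{60}$.** Give the pentagons colour 0 and the hexagons colour 1. This is good, and every hexagon alternates.

**$F_{40}$ and $F_{48}$.** Give $v_i$ and $h_i$ colour $i \bmod 2$, give $N$ colour 1, and give $S$ colour 0. Every $h_i$ alternates, and every triangle contains some $h_i$. This settles $F_{40}$. In $F_{48}$, flip $h_0,h_4,h_8$ if $N\in\mathcal H$. Then $N$ alternates, and the only hexagons that stop alternating are neighbours of $N$, which are not in $\mathcal H$. Likewise flip $h_1,h_5,h_9$ if $S\in\mathcal H$.

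For the other four graphs we use the following colourings.

| graph | vertices of colour 0 | alternating hexagons |
|---|---|---|
| $F_{28}$ | $v_{-1},v_2,v_3,v_6,v_7,v_9,N,f$ | all |
| $F_{36}^1$ | $a,a',c,c',w_0,w_3,e,e'$ | all |
| $F_{36}^2$ | $a,a',c,c',w_0,w_3,d,d'$ | all but $w_0,w_3$ |
| $F_{32}$ | $a,a',c,c',w_0,w_3,w_5,x,d$ | $x,w_0,x',y'$ |
| $F_{32}$ | $a,b',c,w_0,w_4,w_5,x,y',d$ | $x,w_0,x',w_3$ |

The last column is read off from the links in Section 3. Up to priming, the links of the hexagons on $W$ are:

- in $F_{32}$: $L(w_0)=(w_5,y,x,w_1,d,d')$;
- in $F_{36}^1$: $L(w_1)=(w_0,x,c,w_2,e,d)$ and $L(w_2)=(w_1,c,y',w_3,d',e)$;
- in $F_{36}^2$: $L(w_0)=(w_5,y,x,w_1,d,e')$ and $L(w_2)=(w_1,c,y',w_3,e,d)$.

The links also show that no triangle at a non-alternating hexagon is monochromatic. It remains to look at the triangles of pentagons, which are:

- in $F_{28}$: $v_iv_{i+1}v_{i+2}$ for $1\le i\le4$, and $gv_{-1}v_{-2}$, $gv_{-2}v_9$, $fv_{-2}v_9$, $fv_8v_9$;
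- in $F_{32}$: $aa'b$, $cw_1w_2$, $dw_1w_2$ and their primed versions;
- in $F_{36}^1$ and $F_{36}^2$: $aa'b$, $dee'$ and their primed versions.

Each receives both colours, so all five colourings are good. This settles **$F_{28}$** and **$F_{36}^1$**.

**$F_{36}^2$.** If $w_0\in\mathcal H$, flip the nonadjacent hexagons $x$ and $w_5$. Then $w_0$ alternates. The only other hexagon whose link changes is $y$, which is adjacent to $w_0$ and so is not in $\mathcal H$. Likewise flip $x'$ and $w_2$ if $w_3\in\mathcal H$.

**$F_{32}$.** The hexagons form the triangles $xyw_0$ and $x'y'w_3$, so $\mathcal H$ contains at most one vertex of each. Priming is an automorphism, and so is $\rho$ extended by $d\leftrightarrow d'$. Using them, we may assume that $\mathcal H$ is contained in $\{x,x'\}$, $\{x,y'\}$, $\{w_0,x'\}$ or $\{w_0,w_3\}$. The first colouring of $F_{32}$ handles the first three sets, and the second handles the last.

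Thus (2) implies (3). Since (3) trivially implies (1), the theorem is proved. ∎
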